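\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\irr}{\mathrm{irr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\re}{Re}

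\begin{document}
\title[Deligne--Simpson problem for reductive groups]{Relative Riemann--Hilbert correspondence and the Deligne--Simpson problem for reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study how the Deligne--Simpson problem depends on the eigenvalues, for every connected complex reductive group, every genus and arbitrary conjugacy classes. Pass to the simply connected group and fix the Jordan types. We prove that the connected components of the spaces of irreducible solutions form the complement of finitely many torsion cosets of codimension one in a finite unramified covering of the eigenvalue torus. The problem for arbitrary eigenvalues is therefore decided in codimension at most one. The proof combines a purity theorem for reducible local systems with the Zariski density of the integer shifts of the exponents. As applications, we show that (a) the weak Deligne--Simpson problem does not depend on the eigenvalues, (b) the sufficiency theorem of Crawley-Boevey--Shaw has an analogue for all groups, and (c) the traces of rigid local systems are Laurent polynomials in roots of the eigenvalues. An example in $Sp_4$ shows that the covering cannot be avoided.
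\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $C_1,\dots,C_n$ be conjugacy classes in a connected complex reductive group $G$. The Deligne--Simpson problem (DSP) asks whether there are $x_i\in C_i$ with $x_1\cdots x_n=1$ which lie in no common proper parabolic subgroup.

For $GL_r$, the first answers were given by Simpson \cite{Sim92} and Kostov \cite{Kos}, for generic eigenvalues. Lee--Lee \cite{LL} gave a geometric existence proof under the $OK$ condition, again for generic eigenvalues, by putting moduli spaces of parabolic Higgs bundles in a family over the space of eigenvalues. Special eigenvalues are harder. Crawley-Boevey \cite{CB} conjectured a criterion for them in terms of a Kac--Moody root system. Its sufficiency was proved by Crawley-Boevey--Shaw \cite{CBS}. Its necessity was proved by Crawley-Boevey--Hubery \cite{CBH} and Shu \cite{Shu25}, and then by Hennecart \cite{Hen}. More recently, Shu \cite{Shu26} proved that the corresponding character varieties are irreducible.

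These works on special eigenvalues use quivers and middle convolution, which are not available for a general $G$. The problem for reductive groups is posed in \cite[\S6]{Hen}. For regular classes there are results obtained by counting points \cite{KNP,KNWG}, and an irregular variant is treated in \cite{JY}.

In this paper we allow any group and any classes. We keep the relative point of view of \cite{LL}, but we replace Higgs fields by logarithmic connections. The gain is that the exponents giving a fixed tuple of eigenvalues form a Zariski dense set. Hence every tuple of eigenvalues, however special, comes from a \emph{general} member of an algebraic family of moduli spaces.

\subsection{Jordan types and walls}\label{ss:types}
There is a central isogeny $Z(G)^\circ\times G^{sc}\to G$ with $G^{sc}$ simply connected and semisimple. A solution in $G$ lifts to a solution for one of finitely many tuples of classes, and irreducibility is unaffected. So we assume from now on that \emph{$G$ is semisimple and simply connected}. Centralizers of semisimple elements are then connected \cite{Ste}.

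Let $X$ be a smooth projective curve of genus $g$, with marked points $p_1,\dots,p_n$, $n\ge1$. Let $\pi$ be the fundamental group of their complement, and $\gamma_i\in\pi$ a loop around $p_i$. A \emph{solution} is a homomorphism $\rho:\pi\to G$ with $\rho(\gamma_i)\in C_i$. It is \emph{irreducible} if its image lies in no proper parabolic subgroup. The DSP is \emph{solvable} if an irreducible solution exists.

Fix a maximal torus $\TT$ with Weyl group $W$. Choose an element of $C_i$ whose semisimple part lies in $\TT$. Let $u_i$ be its unipotent part, let $H_i$ be the centralizer of its semisimple part, and put $Z_i=Z(H_i)^\circ$. The semisimple part can be written as $s_iq_i$, with $s_i\in Z(H_i)$ of finite order and $q_i\in Z_i$. We call $(H_i,s_i,u_i)_{i}$ the \emph{Jordan type}. We fix it, and let $q$ vary in
\[
T^\circ=\{q\in T\mid Z_G(s_iq_i)=H_i\text{ for all }i\},\qquad T=Z_1\times\dots\times Z_n .
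\]
This is a dense open subset of the \emph{eigenvalue torus} $T$. For $q\in T^\circ$, let $C_i(q)$ be the class of $s_iq_iu_i$. Let $R_q$ be the variety of solutions for these classes, and $R_q^{\irr}$ the open set of irreducible ones. For $SL_r$ we are moving the eigenvalues, keeping them distinct and keeping the sizes of the Jordan blocks.

For a fundamental weight $\varpi$ and $w_1,\dots,w_n\in W$, consider the character and the equation
\begin{equation}\label{eq:wall}
\chi(z)=\prod_i\varpi(w_iz_i)\quad(z\in T),\qquad\qquad \chi(q)\prod_i\varpi(w_is_i)=1 .
\end{equation}
A \emph{wall} is a connected component of the set of $q\in T$ satisfying such an equation with $\chi\neq1$. There are finitely many walls. Each is a translate of a subtorus of codimension one by a point of finite order. A point $q$ may lie on many walls, and a priori solutions could disappear along any intersection of walls.

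\begin{ques}
How do the existence of irreducible solutions, and the number $N(q)$ of connected components of $R_q^{\irr}$, depend on $q$?
\end{ques}

Let $\Pi\to T^\circ$ be the space of pairs consisting of a point $q$ and a connected component of $R_q^{\irr}$. Our main result describes this space.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:A}
For every Jordan type there are a finite unramified covering $p:\widetilde T\to T$, of some degree $N\geq0$, and a union $\Delta\subset\widetilde T$ of connected components of preimages of walls, such that
\[
\Pi\;\cong\;p^{-1}(T^\circ)\setminus\Delta\qquad\text{over }T^\circ .
\]
In particular, the DSP is solvable at $q$ if and only if $p^{-1}(q)\not\subset\Delta$.
\end{theorem}

Thus components never ramify, and they disappear only along entire hypersurfaces. For a wall $\cW$ meeting $T^\circ$, write $N(\cW)$ for the value of $N(q)$ at a general point of $\cW$.

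\begin{cor}[Corollary \ref{cor:walls}]\label{cor:A}
Let $q\in T^\circ$. Then $N(q)\le N(\cW)\le N$ for each wall $\cW$ through $q$, and
\[
0\;\le\; N-N(q)\;\le\;\sum_{\cW\ni q}\bigl(N-N(\cW)\bigr).
\]
If $N=1$, the DSP is solvable at $q$ if and only if it is solvable at a general point of each wall through $q$.
\end{cor}

\subsection{Stability and the weak problem}
The missing components can still be found among reducible solutions. For $\theta\in X_*(T)\otimes\mathbb R$ we define $\theta$-stable solutions (Definition \ref{def:stable}), following Simpson's filtered local systems \cite{Sim90}. Irreducible solutions are $\theta$-stable, and $\theta$-stable solutions have finite centralizer. We call $\theta$ \emph{generic} if $\langle\chi,\theta\rangle\ne0$ for all $\chi\neq1$ in \eqref{eq:wall}.

\begin{theorem}[Theorem \ref{thm:stable}]\label{thm:B}
Fix a Jordan type.
\begin{enumerate}
\item For every $q\in T^\circ$ and every generic $\theta$, the variety of $\theta$-stable solutions has exactly $N$ connected components.
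\item If a solution with finite centralizer exists for one $q\in T^\circ$, then one exists for every $q\in T^\circ$.
\end{enumerate}
\end{theorem}

The existence question in (2) is the analogue for $G$ of Kostov's weak DSP \cite{Kos}.

\subsection{Multiplicative Deligne--Simpson problem}
The set $\Delta$ can be studied by comparing dimensions. The moduli space of irreducible solutions, if non-empty, has dimension
\[
d=(2g-2)\dim G+\sum_i\dim C_i(q).
\]

\begin{definition}\label{def:levi}
A \emph{Levi datum} at $q\in T^\circ$ consists of a proper Levi subgroup $M\supset\TT$, elements $w_i\in W$, and conjugacy classes $C_i'$ of $M$, such that
\begin{enumerate}
\item $C'_i\subset\overline{C_i(q)}$, and $C_i'$ has an element with semisimple part $w_i(s_iq_i)$;
\item the homomorphism $T\to M/[M,M]$, $z\mapsto\prod_iw_iz_i$, is non-trivial.
\end{enumerate}
It is \emph{solvable} if the DSP for $(M,C'_1,\dots,C'_n)$ is solvable. Its dimension is
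\[
d'=(2g-2)\dim M+2\dim Z(M)+\sum_i\dim C_i' .
\]
It is \emph{simple} if $\dim Z(M)=1$, if $C_i'\subset C_i(q)$ for all $i$, and if some irreducible solution in $M$ has a one-dimensional centralizer in $G$.
\end{definition}

\begin{theorem}[Theorem \ref{thm:levi}]\label{thm:C}
Let $q\in T^\circ$.
\begin{enumerate}
\item Suppose that each wall through $q$ contains a point of $T^\circ$ at which every solvable Levi datum has $d'<d$. Then $N(q)=N$. So the DSP is solvable at $q$ as soon as it is solvable at some point of $T^\circ$.
\item If there is a simple Levi datum at $q$ with $d'\le d$, then $N\ge1$. If moreover $d'=d$, then $N(q)<N$. In that case, if $N=1$, the DSP is not solvable at $q$.
\end{enumerate}
\end{theorem}

For $SL_r$ and $g=0$, the inequality $d'<d$ corresponds to Crawley-Boevey's inequality $\sum p(\beta_j)<p(\alpha)$. So (1) is an analogue of the theorem of \cite{CBS}, and (2) is a partial converse. In the rigid case we obtain the following.

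\begin{cor}[Corollary \ref{cor:rigid}]\label{cor:D}
Suppose that $d=0$. The irreducible solutions up to conjugacy are parametrized by $p^{-1}(T^\circ)\setminus\Delta$. For any $\gamma\in\pi$ and any representation of $G$, the function $\tr\rho(\gamma)$ extends to a regular function on $\widetilde T$.
\end{cor}

Each component of $\widetilde T$ is a torus isogenous to $T$. So every rigid $G$-local system lies in a family with two features of the hypergeometric family \cite{BH}: its traces are Laurent polynomials, and irreducibility fails exactly when one of finitely many monomial equations holds.

\begin{rem}
We do not obtain a closed formula for $N$ or for $\Delta$. In particular, we do not decide which Jordan types are solvable for general eigenvalues. What we prove is that arbitrary eigenvalues are governed by the general points of $T$ and of the walls. For $SL_r$ one has $N\le1$ by \cite{Shu26}, so the covering is invisible there. Appendix \ref{app:sp4} shows that it is essential already for $Sp_4$.
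\end{rem}

\subsection{Notations}
\begin{itemize}
\item Varieties are complex, and parameter spaces are reduced.
\item $K_i=Z_{H_i}(u_i)$. This is the centralizer of $s_iq_iu_i$ for every $q\in T^\circ$.
\item $e(\xi)=\exp(2\pi\sqrt{-1}\,\xi)$. We write $u_i=e(\nu_i)$ with $\nu_i$ nilpotent.
\item $\ft=\Lie T=X_*(T)\otimes\C$ and $\ft^\circ=e^{-1}(T^\circ)$. Real parts are taken in $X_*(T)\otimes\mathbb R$.
\item $\tau:\Hom(\pi,G)\to\Hom(\pi,G)/\!\!/G$ is the affine quotient.
\item For a maximal parabolic subgroup $P$, we let $\varpi_P$ be the generator of its character group of which $\det(\Ad|_{\Lie P})$ is a positive multiple.
\item $G\subset GL(V)$ is a fixed faithful representation.
\end{itemize}

\section{Moduli spaces of local systems}

\subsection{Representation varieties}\label{ss:facts}
We use two groups of standard facts.

\smallskip
\noindent(F1) \cite{Ric,MFK} A homomorphism $\rho:\pi\to G$ is irreducible if and only if its orbit is closed and its centralizer is finite. The irreducible homomorphisms form an open union of fibers of $\tau$, on which $G$ acts properly. If $Q$ is minimal among the parabolic subgroups containing $\rho(\pi)$, then the projection $\rho_0$ of $\rho$ to a Levi factor of $Q$ is irreducible in that factor, and lies in the orbit closure of $\rho$. If $\rho_0$ is irreducible in a Levi subgroup, then every parabolic subgroup of $G$ containing its image has a Levi factor containing its image.

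\smallskip
\noindent(F2) \cite{AMM,Boa07} Let $C_1,\dots,C_n$ be any classes, and let $\mu:G^{2g}\times\prod C_i\to G$ be the map $\prod[a_j,b_j]\prod x_i$. The source carries an invariant two-form $\omega$. At a point $\rho\in\mu^{-1}(1)$ this form is non-degenerate, and $\ker d\mu$ is the orthogonal of $T_\rho(G\rho)$. So $\omega$ induces a symplectic form on $\ker d\mu/T_\rho(G\rho)$, a space of dimension
\begin{equation}\label{eq:h1}
(2g-2)\dim G+\sum_i\dim C_i+2\dim Z_G(\rho).
\end{equation}
We use the trace form of $V$ to define $\omega$. Explicitly, $\omega$ is a fixed linear combination of forms $\tr(x^{-1}dx\wedge dy\,y^{-1})$, where $x,y$ are words in the generators, and of the forms
\begin{equation}\label{eq:class}
\omega_{C_i}([\xi,x],[\eta,x])=\tfrac12\tr\bigl(((\Ad x-\Ad x^{-1})\xi)\,\eta\bigr),\qquad x\in C_i .
\end{equation}
The same formula and statements hold for $GL(V)$ and for Levi subgroups of $G$.

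\smallskip
Let $R\subset G^{2g}\times\prod_i G/K_i\times T^\circ$ be defined by $\mu=1$, where $x_i=g_is_iq_iu_ig_i^{-1}$. Its fiber over $q$ is $R_q$. By (F2), $d\mu$ is surjective when $Z_G(\rho)$ is finite. So $R\to T^\circ$ is smooth of relative dimension $d+\dim G$ at such points.

We give $\Pi$ the topology generated by the images of local continuous sections of $R^{\irr}\to T^\circ$. A path in a fiber of a submersion can be moved to the nearby fibers. Hence $\Pi\to T^\circ$ is a local homeomorphism.

\subsection{Stability}
Let $\rho\in R_q$, with $\rho(\gamma_i)=g_is_iq_iu_ig_i^{-1}$, and let $Q$ be a parabolic subgroup containing $\rho(\pi)$. Then $g_i^{-1}Qg_i$ contains $s_iq_i$, so it contains a maximal torus through $s_iq_i$. This torus lies in $H_i$, contains $Z(H_i)$, and is conjugate to $\TT$ in $H_i$. Therefore
\begin{equation}\label{eq:center}
g_iZ(H_i)g_i^{-1}\subset Q .
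\end{equation}
Moreover, if $Q\supset\TT$, then the embedding $z\mapsto g_izg_i^{-1}$ of $Z(H_i)$ is conjugate under $Q$ to $z\mapsto w_iz$, for some $w_i\in W$.

For a maximal parabolic subgroup $P\supset\rho(\pi)$, we can thus define a character of $T$ by
\[
\chi_{\rho,P}(z)=\prod_i\varpi_P(g_iz_ig_i^{-1}).
\]
It is one of the characters in \eqref{eq:wall}. Applying $\varpi_P$ to the relation $\mu=1$ gives the equation in \eqref{eq:wall}. In particular, \emph{if $\chi_{\rho,P}\ne1$ then $q$ lies on a wall}.

\begin{definition}\label{def:stable}
Let $\theta\in X_*(T)\otimes\mathbb R$. A solution $\rho\in R_q$ is \emph{$\theta$-stable} if $\langle\chi_{\rho,P},\theta\rangle<0$ for every maximal parabolic subgroup $P\supset\rho(\pi)$. We write $R_q^\theta$ for the set of these solutions.
\end{definition}

\begin{lem}\label{lem:stable}
Stability is an open condition on $(\rho,q,\theta)$, and it is Zariski open for fixed $\theta$. A $\theta$-stable solution has finite centralizer. Hence $R_q^\theta$ is smooth of pure dimension $d+\dim G$.
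\end{lem}

\begin{proof}
The triples $(\rho,q,P)$ with $\rho(\pi)\subset P$ form a variety which is proper over $R$, and $\chi_{\rho,P}$ is locally constant on it. This proves openness.

Suppose that $Z_G(\rho)$ is infinite. If it contains a non-trivial torus, then $\rho(\pi)$ lies in two opposite maximal parabolic subgroups. Their characters are inverse to each other, so $\rho$ is not stable.

Otherwise $\rho(\pi)$ fixes a nilpotent element $\nu\ne0$. Complete it to an $\mathfrak{sl}_2$-triple $(\nu,h,\nu')$. Then $\rho(\pi)$ lies in the Jacobson--Morozov parabolic subgroup $Q$. If $\kappa$ is the Killing form, then on $\Lie Q$ we have $\kappa(h,\cdot)=\sum_Pc_P\,d\varpi_P$. Here $P$ runs over the maximal parabolic subgroups containing $Q$, and all $c_P>0$. Since $\rho(\gamma_i)$ fixes $\nu$, we have $\nu\in\Ad g_i(\Lie H_i)$. So $\nu$ commutes with every $\xi\in\Ad g_i(\Lie Z_i)$, and $\kappa(h,\xi)=\kappa([\nu,\nu'],\xi)=0$. Hence $\sum_Pc_P\langle\chi_{\rho,P},\theta\rangle=0$, and again $\rho$ is not stable.
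\end{proof}

\section{Purity of the reducible locus}

\subsection{Fibers of the quotient map}
A family $\rho:S\to\Hom(\pi,GL(V))$ has \emph{constant classes} if each $\rho(\gamma_i)$ stays in one conjugacy class. For such a family over a smooth $S$, let $\omega_\rho$ be the pull-back of $\omega$. By (F2), it does not change when we conjugate $\rho$ by a map $S\to GL(V)$.

\begin{lem}\label{lem:trace}
Let $\rho,\rho'$ be algebraic families with constant classes over a smooth variety $S$. If $\tr\rho(\gamma)=\tr\rho'(\gamma)$ for all $\gamma\in\pi$, then $\omega_\rho=\omega_{\rho'}$.
\end{lem}

The classes of $\rho$ and of $\rho'$ need not be the same.

\begin{proof}
We may assume that $S$ is irreducible, and we may replace it by any non-empty variety \'etale over it. Over the algebraic closure of $\C(S)$, choose composition series of $\rho$ and $\rho'$. The two semisimplifications are isomorphic, because they have the same character. So we may assume that $\rho$ and $\rho'$ are block upper triangular, with conjugate block diagonal parts. The diagonal blocks of $\rho(\gamma_i)$ and $\rho'(\gamma_i)$ have constant eigenvalues, so after shrinking $S$ they have constant Jordan forms. Now apply Lemma \ref{lem:block} to both families.
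\end{proof}

For $q\in T^\circ$, let $\widehat R_q$ be the set of $\rho\in\Hom(\pi,G)$ such that, for each $i$, the semisimple part of $\rho(\gamma_i)$ is conjugate to $s_iq_i$ and the class of $\rho(\gamma_i)$ has dimension at most $\dim C_i(q)$. Only finitely many classes occur. The next estimate uses isotropy to bound a dimension, in the manner of Ginzburg's treatment of the global nilpotent cone \cite{Gin}.

\begin{prop}\label{prop:fiber}
Let $F$ be a connected component of $R_q^\theta$. Then $\dim\tau(F)\ge d$, and for a general $\rho\in F$,
\[
\dim\bigl(\widehat R_q\cap\tau^{-1}(\tau(\rho))\bigr)\le\dim G .
\]
\end{prop}

\begin{proof}
By (F2), the form $\omega$ has rank $d$ at each point of $F$. Let $B$ be the closure of $\tau(F)$. Partition $\widehat R_q\cap\tau^{-1}(B)$ into finitely many smooth irreducible $G$-stable subvarieties, on each of which the $G$-classes of the $\rho(\gamma_i)$ are constant. A general fiber of $\tau$ over $B$ meets only the pieces which dominate $B$.

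Let $F'$ be such a piece, or $F$ itself. Restrict $F$ and $F'$ to dense open subsets which are smooth over the smooth locus of $B$, and form their fiber product $S$ over $B$. Both projections of $S$ are submersions. By Lemma \ref{lem:trace}, the two pull-backs of $\omega$ to $S$ agree. Hence $\omega$ has rank $d$ at a general point of $F'$.

Take first $F'=F$, and a point $(\rho,\rho)\in S$. If $v\in T_\rho F$ and $d\tau(v)=0$, then $(v,0)$ is tangent to $S$. It is killed by the second projection, so $v\in\ker(\omega|_F)$. This proves $\dim B\ge d$.

Now let $F'$ be any dominating piece. Let $\rho'\in F'$ be general, and put $c=\dim Z_G(\rho')$. By \eqref{eq:h1}, $L=T_{\rho'}F'/T_{\rho'}(G\rho')$ is a subspace of a symplectic space of dimension at most $d+2c$. Its radical has dimension $\dim L-d$ and lies in $L^\perp$. So
\[
\dim L-d\le d+2c-\dim L,\qquad\text{that is,}\qquad\dim L\le d+c .
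\]
Since $\dim G\rho'=\dim G-c$, we get $\dim F'\le d+\dim G$. The general fiber of $F'\to B$ therefore has dimension at most $\dim G$.
\end{proof}

\subsection{The purity theorem}
Let $R^{\mathrm{red}}\subset R$ be the closed set of reducible solutions.

\begin{theorem}\label{thm:purity}
Let $F$ be a connected component of $R_q^\theta$ consisting of reducible solutions. Then, at a general point of $F$, the set $R^{\mathrm{red}}$ has codimension at most one in $R$.
\end{theorem}

\begin{proof}
Let $o=(\rho,q)$ be a general point of $F$, and suppose that the codimension at $o$ is at least two. Choose a smooth irreducible affine neighborhood $S$ of $o$ in $R$ on which the centralizers are finite and $S^{\mathrm{red}}=S\cap R^{\mathrm{red}}$ has codimension at least two. Write $\rho_s$ for the solution given by $s\in S$, and consider
\[
f:S\times G\longrightarrow\{(s,\rho')\in S\times\Hom(\pi,G)\mid\tau(\rho')=\tau(\rho_s)\},\qquad f(s,g)=(s,g\rho_sg^{-1}).
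\]
Let $\cZ$ be the closure of the image. It is an irreducible affine $G$-variety of dimension $\dim S+\dim G$. We will show that $f$ is finite.

\smallskip\noindent\textbf{Step 1}: \emph{After shrinking $S$, the fibers of $\cZ\to S$ have dimension at most $\dim G$.}

An upper bound on the dimension of a conjugacy class is a closed condition. So the fiber over $o$ lies in $\widehat R_q\cap\tau^{-1}(\tau(\rho))$, and Proposition \ref{prop:fiber} applies to it. The points of $\cZ$ at which the fiber has dimension greater than $\dim G$ form a closed $G$-stable set. Its image in $S$ is closed, because $S$ is the affine quotient of the target of $f$. This image does not contain $o$, and we shrink $S$ to avoid it.

It follows that the part of $\cZ$ over $S^{\mathrm{red}}$ has codimension at least two. The same holds in the normalization $\cZ'$ of $\cZ$.

\smallskip\noindent\textbf{Step 2}: \emph{The map $f$ is finite.}

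Lift $f$ to $f':S\times G\to\cZ'$. By (F1), the map $f'$ is proper over $S\setminus S^{\mathrm{red}}$, hence finite there. Let $\varphi\in\C[S\times G]$. The coefficients of its minimal polynomial over $\C(\cZ')$ are then regular on the part of $\cZ'$ over $S\setminus S^{\mathrm{red}}$. By Step 1 and normality, they are regular on all of $\cZ'$. So $\C[S\times G]$ is integral over $\C[\cZ']$, and $f$ is finite.

\smallskip
In particular, $f(\{o\}\times G)$ is closed. So $\rho$ has a closed orbit and a finite centralizer. By (F1) it is irreducible, a contradiction.
\end{proof}

\section{Relative Riemann--Hilbert correspondence}

\subsection{The family of logarithmic connections}
An element of $G$ need not be an exponential. We handle the factors $s_i$ in the usual way, by equivariant bundles on a ramified covering. Compare Boalch's parahoric connections \cite{Boa11}.

Choose $m\geq1$ with $s_i^m=1$ for all $i$. Choose a rational function on $X$ with a simple zero at each $p_i$, and let $Y\to X$ be the cyclic covering obtained by adjoining an $m$-th root $t$ of it. There is one point $y_i$ over $p_i$, and $t$ is a coordinate at $y_i$. Let $\sigma$ be the generator of the Galois group $\Gamma$ which multiplies $t$ by $\epsilon=e(1/m)$.

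\begin{definition}
Let $\cM\to\ft$ be the stack whose objects over $\zeta\in\ft$ consist of
\begin{enumerate}
\item a $\Gamma$-equivariant $G$-bundle $E$ on $Y$, such that the stabilizer of each point $y\notin\{y_1,\dots,y_n\}$ acts trivially on $E_y$;
\item a $\Gamma$-invariant connection $\nabla$ on $E$, with logarithmic poles at the $y_i$;
\item for each $i$, a $K_i$-orbit of trivializations of $E_{y_i}$ in which $\sigma$ acts by $s_i^{-1}$ and $\nabla$ has residue $-m(\zeta_i+\nu_i)$.
\end{enumerate}
\end{definition}

For a given family of bundles, the remaining data form a separated scheme of finite type over the base. So $\cM$ is algebraic, and of finite type over $\Bun_G(Y)$. Each object descends to a $G$-local system on $X\setminus\{p_1,\dots,p_n\}$, and its monodromy varies holomorphically in families. The following is a form of Deligne's canonical extension \cite{Del}.

\begin{prop}\label{prop:RH}
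Over $\ft^\circ$, monodromy gives an equivalence of analytic stacks
\[
\cM|_{\ft^\circ}\;\cong\;[(R\times_{T^\circ}\ft^\circ)/G].
\]
Maximal parabolic subgroups $P\supset\rho(\pi)$ correspond to maximal parabolic reductions $E_P$ invariant under $\Gamma$ and $\nabla$. The line bundle associated with $E_P$ and $\varpi_P$ has degree $m\langle\chi_{\rho,P},\zeta\rangle$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:normal}, locally on the parameter space, an object has a trivialization near $y_i$ in which
\begin{equation}\label{eq:model}
\sigma(t,g)=(\epsilon t,s_i^{-1}g),\qquad\nabla=d-m(\zeta_i+\nu_i)\frac{dt}t .
\end{equation}
The horizontal section $t^{m(\zeta_i+\nu_i)}$ shows that the monodromy around $p_i$ is $s_ie(\zeta_i)u_i$. Conversely, take a holomorphic family in $R\times_{T^\circ}\ft^\circ$. Pull back the flat bundles to $Y$ and glue in the models \eqref{eq:model}. The centralizer $K_i$ of the local monodromy commutes with $s_i$, $\zeta_i$ and $\nu_i$. So the gluing involves no choice, and isomorphisms of local systems extend over the $y_i$. With GAGA, this gives the equivalence.

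Let $P\supset\rho(\pi)$. By \eqref{eq:center}, $g_i^{-1}Pg_i$ contains $s_i$ and $Z_i$, and it also contains $u_i$. So the flat reduction is constant in \eqref{eq:model}, and it extends over $y_i$. The induced connection on the line bundle has residue $-m\,d\varpi_P(\Ad g_i(\zeta_i))$ at $y_i$. The degree is minus the sum of the residues.
\end{proof}

\subsection{Stable connections}
Call an object of $\cM$ \emph{stable} if, for each maximal parabolic reduction $E_P$ invariant under $\Gamma$ and $\nabla$, the line bundle associated with $\varpi_P$ has negative degree. For $\zeta\in\ft^\circ$, Proposition \ref{prop:RH} identifies the stable objects over $\zeta$ with
\begin{equation}\label{eq:stable}
[R_{e(\zeta)}^{\,\re\zeta}/G].
\end{equation}

\begin{lem}\label{lem:bounded}
The stable objects, for all $\zeta\in\ft$ together, lie in an open substack of $\cM$ of finite type.
\end{lem}

\begin{proof}
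We use the standard Harder--Narasimhan argument. Let $E_Q$ be the canonical reduction of $E$, and let $\lambda$ be its type, a dominant rational coweight \cite[\S10]{AB}. The reduction is $\Gamma$-invariant because it is unique. Put $\delta=\max(0,\deg K_Y+n)$.

Suppose that $\langle\alpha,\lambda\rangle>\delta$ for a simple root $\alpha$. Let $P\supset Q$ be the corresponding maximal parabolic subgroup. The bundle $\ad E/\ad E_P$ has a filtration whose graded pieces are semistable of slope at most $-\langle\alpha,\lambda\rangle$. So its twist by $K_Y(\sum y_i)$ has no non-zero section. Thus the second fundamental form of $E_P$ vanishes, and $E_P$ is invariant under $\nabla$. Its degree $\langle\varpi_P,\lambda\rangle$ is positive, so the object is not stable.

Hence $0\le\langle\alpha,\lambda\rangle\le\delta$ for all simple roots, if the object is stable. This leaves finitely many types, independently of $\zeta$. The bundles of each type form a bounded family \cite{HN}.
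\end{proof}

\begin{prop}\label{prop:generic}
There is a dense Zariski open set $\ft'\subset\ft$ over which the stable objects form an open substack $[\cV/GL_r]$ of $\cM$, where $\cV\to\ft'$ is a smooth morphism of varieties and a locally trivial topological fibration, possibly with empty fibers.
\end{prop}

\begin{proof}
A bounded open part of $\Bun_G(Y)$ is the quotient of a separated scheme of finite type by some $GL_r$. So the same holds for the substack in Lemma \ref{lem:bounded}; write it as $[\cV_0/GL_r]$. Reductions of non-negative degree of a bounded family of bundles form a scheme of finite type. So the set $B\subset\cV_0$ of non-stable points is constructible.

By \eqref{eq:stable} and Lemma \ref{lem:stable}, over $\ft^\circ$ the set $B$ is closed in the classical topology, and its complement is smooth over $\ft^\circ$. Consider the union of $\overline B\setminus B$ and the set of stable points where $\cV_0\to\ft$ is not smooth. Its image in $\ft$ is constructible and misses $\ft^\circ$, which is dense in the classical topology. So this image lies in a proper subvariety, which we remove. Finally, a morphism of separated complex varieties is a locally trivial fibration over a dense Zariski open subset of the target \cite[Corollaire 5.1]{Ver}.
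\end{proof}

The connected components of the fibers of $\cV\to\ft'$ form a finite covering $\Sigma\to\ft'$. We define $N$ to be its degree. Since $G$ and $GL_r$ are connected,
\begin{equation}\label{eq:sigma}
\Sigma_\zeta=\pi_0\bigl(R^{\,\re\zeta}_{e(\zeta)}\bigr)\qquad\text{for }\zeta\in\ft'\cap\ft^\circ .
\end{equation}
We have no control over $\ft'$. The following observation makes such control unnecessary.

\begin{lem}\label{lem:shift}
Let $q\in T$, and let $\mathcal C\subset X_*(T)\otimes\mathbb R$ be a non-empty open cone. Every dense Zariski open subset of $\ft$ contains a point $\zeta$ with $e(\zeta)=q$ and $\re\zeta\in\mathcal C$.
\end{lem}

\begin{proof}
The set $e^{-1}(q)$ is a translate of the lattice $X_*(T)$. Its points with real part in $\mathcal C$ include lattice boxes of arbitrarily large side. No non-zero polynomial vanishes on all of these.
\end{proof}

\section{Non-emptiness results}

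\subsection{The covering of the eigenvalue torus}

\begin{theorem}\label{thm:main}
There are an unramified covering $p:\widetilde T\to T$ of degree $N$, and a union $\Delta$ of connected components of preimages of walls, such that $\Pi\cong p^{-1}(T^\circ)\setminus\Delta$ over $T^\circ$.
\end{theorem}

\begin{proof}
Let $\Sigma^\circ$ be the part of $\Sigma$ over $\ft'\cap\ft^\circ$. Each connected component of $R_q^\theta$ is a smooth irreducible variety. So its intersection with the Zariski open set $R_q^{\irr}$ is connected or empty. By \eqref{eq:sigma}, the pull-back of $\Pi$ to $\ft'\cap\ft^\circ$ is therefore an open subset of $\Sigma^\circ$. Its complement $B$ is the set of components consisting of reducible solutions.

\smallskip\noindent\textbf{Step 1}: \emph{$B$ is an analytic set lying over the walls.}

Let $\rho$ be stable and reducible, and let $P\supset\rho(\pi)$ be a maximal parabolic subgroup. Stability forces $\chi_{\rho,P}\neq1$. So $e(\zeta)$ lies on a wall.

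Now take a point of $\Sigma^\circ$, and a point of $\cV$ in the corresponding component. Near it choose a chart $S\times\Omega$ of $\cV$, where $S$ and $\Omega\subset\ft'\cap\ft^\circ$ are balls. The reducible locus is analytic. By the identity theorem, it contains the component through $S\times\{\zeta\}$ if and only if it contains $S\times\{\zeta\}$. This is an analytic condition on $\zeta$.

\smallskip\noindent\textbf{Step 2}: \emph{$B$ has pure codimension one.}

Suppose that $B$ has codimension at least two at a point $(\zeta,F)$. Put $q=e(\zeta)$, and take any $\rho\in F$. Use the branch of $e^{-1}$ through $\zeta$. Then all points of $R$ near $(\rho,q)$ are stable and belong to the sheet of $\Sigma$ through $F$.

The reducible points among them are of two kinds. Those over $B$ form a set of codimension at least two. The others lie over the walls by Step 1, and have positive codimension in their fibers, so they also form a set of codimension at least two. Thus $R^{\mathrm{red}}$ has codimension at least two at every point of $F$. This contradicts Theorem \ref{thm:purity}.

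\smallskip\noindent\textbf{Step 3}: \emph{Descent to $T$.}

Let $T^{\mathrm{gen}}$ be the complement of the walls in $T^\circ$. Let $q$ be any point of $T$, not necessarily in $T^\circ$. By Lemma \ref{lem:shift}, there is a ball $\Omega\subset\ft'$ which $e$ maps isomorphically onto a neighborhood of $q$. By Step 1, over $e(\Omega)\cap T^{\mathrm{gen}}$ the space $\Pi$ is the restriction of the trivial covering $\Sigma|_\Omega$.

So $\Pi|_{T^{\mathrm{gen}}}$ is a covering of degree $N$ which is trivial near each point of $T$. It extends uniquely to an unramified covering $\widetilde T\to T$, and $\widetilde T|_{e(\Omega)}\cong\Sigma|_\Omega$. The local open embeddings $\Pi\to\widetilde T$ obtained in this way agree on a dense subset, so they glue.

By Steps 1 and 2, the complement of $\Pi$ in $p^{-1}(T^\circ)$ is analytic of pure codimension one and lies over the walls. Each connected component of the preimage of a wall is a smooth irreducible hypersurface. So the complement is the intersection of $p^{-1}(T^\circ)$ with a union $\Delta$ of these components.
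\end{proof}

\begin{cor}\label{cor:walls}
The assertions of Corollary \ref{cor:A} hold.
\end{cor}

\begin{proof}
Let $\cW$ be a wall meeting $T^\circ$. The components of $\Delta$ lying over $\cW$ form an unramified covering of $\cW$, of degree $N-N(\cW)$. The set $p^{-1}(q)\cap\Delta$ is the union of the fibers at $q$ of these coverings.
\end{proof}

\begin{theorem}\label{thm:stable}
For $q\in T^\circ$ and generic $\theta$, the variety $R_q^\theta$ has $N$ connected components. The existence of a solution with finite centralizer is independent of $q\in T^\circ$.
\end{theorem}

\begin{proof}
The set $R_q^\theta$ depends only on the signs of the numbers $\langle\chi,\theta\rangle$, and these are constant on an open cone around $\theta$. The first assertion follows from Lemma \ref{lem:shift} and \eqref{eq:sigma}.

Suppose that some $R_q$ has a point with finite centralizer. Take a corresponding object of $\cM$, and an open substack of finite type containing it. The set of $\zeta$ over which this substack has an object with finite automorphism group is constructible. It has non-empty classical interior, since $R\to T^\circ$ is smooth at the given point. So it contains a dense Zariski open set. By Lemma \ref{lem:shift} it meets $e^{-1}(q')$ for every $q'\in T^\circ$, and Proposition \ref{prop:RH} gives the required solution.
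\end{proof}

\subsection{Levi subgroups and the Deligne--Simpson problem}

\begin{theorem}\label{thm:levi}
Let $q\in T^\circ$.
\begin{enumerate}
\item If $N(q)<N$, there is a wall $\cW\ni q$ such that every point of $\cW\cap T^\circ$ has a solvable Levi datum with $d'\ge d$.
\item If there is a simple Levi datum at $q$ with $d'\le d$, then $N\ge1$. If $d'=d$, then $N(q)<N$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Some component of $\Delta$ meets $p^{-1}(q)$, and it maps onto a wall $\cW$. Let $q'\in\cW\cap T^\circ$. Then $N(q')<N$. By Theorem \ref{thm:stable}, for generic $\theta$ some component $F$ of $R^\theta_{q'}$ consists of reducible solutions.

For $\rho\in F$, choose a parabolic subgroup $Q$ minimal among those containing $\rho(\pi)$. After conjugation, $Q$ has a Levi factor $M\supset\TT$. By (F1), the projection $\rho_0$ of $\rho$ to $M$ is irreducible in $M$, and $\tau(\rho_0)=\tau(\rho)$. Let $C_i'$ be the class of $\rho_0(\gamma_i)$ in $M$, and take $w_i$ as after \eqref{eq:center}. Condition (1) of Definition \ref{def:levi} holds. Condition (2) holds because, for a maximal parabolic subgroup $P\supset Q$, the non-trivial character $\chi_{\rho,P}$ factors through $T\to M/[M,M]$.

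There are finitely many Levi data at $q'$. By (F2) for $M$, the image under $\tau$ of the irreducible solutions of each one has dimension at most $d'$. These images cover $\tau(F)$, which has dimension at least $d$ by Proposition \ref{prop:fiber}. So one of the data has $d'\ge d$.

\smallskip
(2) Let $P=MU$ and $P^-$ be the two parabolic subgroups with Levi factor $M$. Let $\lambda$ be a central cocharacter of $M$ with positive weights on $\Lie U$. The character $\chi(z)=\prod_i\varpi_P(w_iz_i)$ is non-trivial, so we can choose a generic $\theta$ with $\langle\chi,\theta\rangle<0$. Let $\rho_0$ be an irreducible solution in $M$ with $Z_G(\rho_0)^\circ=\lambda(\C^*)$.

Let $\delta_i$ be the rank of $\Ad\rho_0(\gamma_i)-1$ on $\Lie U$. By duality the rank on the opposite nilradical is the same, so $\dim C_i(q)=\dim C_i'+2\delta_i$. The inequality $d'\le d$ therefore reads
\[
(2g-2)\dim U+\sum_i\delta_i\ge1 .
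\]
Consider the lifts $\rho:\pi\to P$ of $\rho_0$ with each $\rho(\gamma_i)$ conjugate to $\rho_0(\gamma_i)$ under $U$. They are cut out by $\dim U$ equations in a smooth variety of dimension $2g\dim U+\sum\delta_i$, and $\rho_0$ is one of them. So they form a variety of dimension greater than $\dim U$. Choose a lift $\rho$ which is not conjugate to $\rho_0$ under $U$. Then $\rho\in R_q$ and $\chi_{\rho,P}=\chi$.

We claim that $P$ is the only maximal parabolic subgroup containing $\rho(\pi)$. Let $Q$ be one, and let $Q_0=\lim_{a\to0}\lambda(a)Q\lambda(a)^{-1}$ in the flag variety. Then $Q_0\supset\rho_0(\pi)$. By (F1), a Levi factor of $Q_0$ contains $\rho_0(\pi)$. Its connected center must be $\lambda(\C^*)$, so $Q_0$ is $P$ or $P^-$. The point $P$ is repelling for this limit, so $Q_0=P$ implies $Q=P$. If $Q_0=P^-$, then $Q$ lies in the open cell, that is, $Q=uP^-u^{-1}$ with $u\in U$. Then $\rho(\pi)\subset P\cap Q=uMu^{-1}$. This gives $\rho=u\rho_0u^{-1}$, which was excluded.

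So $\rho$ is $\theta$-stable, and $N\ge1$ by Theorem \ref{thm:stable}.

Suppose finally that $d'=d$. The solutions $\rho_0$ as above form a non-empty open subset of the moduli space of irreducible solutions in $M$, which is of pure dimension $d'$. An element of $G$ conjugating one of them to another normalizes $M$, and $N_G(M)/M$ is finite. So their image under $\tau$ has dimension $d$. Each of them has a $\theta$-stable lift, whose orbit has dimension $\dim G$. The reducible locus of $R_q^\theta$ thus has dimension at least $d+\dim G$, and it contains one of the $N$ components. Hence $N(q)<N$.
\end{proof}

\subsection{Rigid local systems}

\begin{cor}\label{cor:rigid}
Suppose that $d=0$. Then each component of $R_q^{\irr}$ is a single orbit. For each $\varphi\in\C[\Hom(\pi,G)]^G$, the resulting function on $\Pi$ extends to a regular function on $\widetilde T$.
\end{cor}

\begin{proof}
The orbits in $R_q^{\irr}$ have the same dimension as $R_q^{\irr}$, which gives the first assertion. Near any point, $\widetilde T$ is identified with a sheet of $\Sigma$. Since $\cV\to\ft'$ is smooth, it has a local holomorphic section in that sheet. Evaluate $\varphi$ on the monodromy of this section. The result is holomorphic, and it agrees with the given function on $\Pi$. So $\varphi$ extends holomorphically to $\widetilde T$.

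The elementary symmetric functions of its $N$ values are holomorphic on $T$, and have constructible graphs over $T^{\mathrm{gen}}$. So they are regular on $T$. Hence $\varphi$ has polynomial growth on each component of $\widetilde T$, and it is a Laurent polynomial there.
\end{proof}

\appendix

\section{Local computations}

\begin{lem}\label{lem:normal}
Near $y_i$, and locally on the parameter space, a holomorphic family of objects of $\cM|_{\ft^\circ}$ has a trivialization of the form \eqref{eq:model}.
\end{lem}

\begin{proof}
We drop the index $i$. Linearize the action of the finite group $\Gamma$. This extends a given trivialization at $t=0$ to one in which $\sigma(t,g)=(\epsilon t,s^{-1}g)$. Then
\[
\nabla=d-m\Bigl(\zeta+\nu+\sum_{j\ge1}A_jt^j\Bigr)\frac{dt}t,\qquad A_j\in\mathfrak g_j:=\ker(\Ad s-\epsilon^{-j}).
\]
For $b\in\mathfrak g_j$, the gauge transformation $\exp(bt^j)$ is equivariant. It leaves the terms of lower order unchanged, and changes $A_j$ by $(j/m-\ad(\zeta+\nu))b$.

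Suppose that this operator is not invertible on $\mathfrak g_j$. Then some root $\alpha$ has $\alpha(s)=\epsilon^{-j}$ and $\langle\alpha,\zeta\rangle=j/m$, so $\alpha(se(\zeta))=1$. As $\zeta\in\ft^\circ$, this makes $\alpha$ a root of $H$. Then $\langle\alpha,\zeta\rangle=0$, a contradiction.

We can therefore remove the $A_j$ successively. This gives a formal $G$-valued gauge transformation whose coefficients are holomorphic in the parameters. Viewed in $GL(V)$, it solves a linear system with a pole of first order. The usual majorant argument shows that it converges, locally uniformly in the parameters.
\end{proof}

\begin{lem}\label{lem:block}
Let $\rho:S\to\Hom(\pi,GL(V))$ be a block upper triangular holomorphic family over a complex manifold, with block diagonal part $\bar\rho$. Suppose that $\rho$ and each of its diagonal blocks have constant classes. Then $\omega_\rho=\omega_{\bar\rho}$.
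\end{lem}

\begin{proof}
The trace of a product of block upper triangular matrices depends only on their diagonal blocks. This settles the terms $\tr(x^{-1}dx\wedge dy\,y^{-1})$. It remains to treat \eqref{eq:class} for $x=\rho(\gamma_i)$.

There is a polynomial $\ell$, depending only on the class, such that $a=\ell(x)$ satisfies $\exp a=x$. Then $a$ is block upper triangular, and $a$ and its diagonal blocks stay in fixed adjoint orbits. For tangent vectors $v,v'$ to $S$, write $da(v)=[\xi,a]$ and $da(v')=[\eta,a]$. Put $\psi(z)=(z-\sinh z)/z^2$. Then \eqref{eq:class} equals
\[
\tr\bigl((\sinh(\ad a)\xi)\,\eta\bigr)=\tr(a[\xi,\eta])+\tr\bigl((\psi(\ad a)\,da(v))\,da(v')\bigr).
\]
The last term depends only on the diagonal blocks. The first term on the right is the pull-back $\kappa_a$ of the Kirillov--Kostant form. We must show that $\kappa_a=\kappa_{\bar a}$.

Conjugate $a$ by a block diagonal family $g$, and put $\vartheta=g^{-1}dg$. This changes $\kappa_a(v,v')$ by
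\[
\tr(\vartheta(v)\,da(v'))-\tr(\vartheta(v')\,da(v))+\tr(a[\vartheta(v),\vartheta(v')]),
\]
and it changes $\kappa_{\bar a}(v,v')$ by the same amount. So, locally on $S$, we may assume that $\bar a$ is constant and upper triangular. Then $\kappa_{\bar a}=0$. Moreover $a$ takes values in $\mathbb O\cap(a_0+\mathfrak n)$, where $\mathbb O$ is its orbit, $a_0$ is one of its values, and $\mathfrak n$ consists of the strictly upper triangular matrices. This intersection is Lagrangian in $\mathbb O$, and subvarieties of an isotropic variety are isotropic \cite[Theorems 3.3.6--3.3.7 and Proposition 1.3.30]{CG}. Hence $\kappa_a=0$.
\end{proof}

\section{Comparison with Crawley-Boevey's criterion}\label{app:sp4}

In Crawley-Boevey's criterion, an additional multiplicative relation among the eigenvalues can only destroy solvability. We show that this fails in $Sp_4$. Rigid tuples in this group were studied by Bogner--Reiter \cite{BR}. We compute one family directly.

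Let $g=0$ and $n=3$. Take the semisimple classes with eigenvalues
\[
(\lambda,\lambda^{-1},1,1),\qquad(\mu,\mu^{-1},1,1),\qquad(a,a^{-1},b,b^{-1}).
\]
Here $T=(\C^*)^4$ and $d=6+6+8-20=0$. The set $T^\circ$ is defined by requiring $\lambda,\mu\ne\pm1$ and the last four eigenvalues to be distinct.

\begin{prop}
For this Jordan type, $\widetilde T$ is the connected double covering obtained by adjoining $\sqrt{\lambda\mu ab}$. The set where the DSP is not solvable has codimension two. For multiplicatively independent $\lambda,\mu$, the DSP is solvable at $(a,b)=(\lambda,\mu)$ and not at $(a,b)=(-\lambda,-\mu)$, although every multiplicative relation which holds at the second point also holds at the first.
\end{prop}

\begin{proof}
The elements $x_1,x_2$ are determined by eigenvectors $e^\pm$ and $f^\pm$ for $\lambda^{\pm1}$ and $\mu^{\pm1}$, normalized by $\langle e^+,e^-\rangle=\langle f^+,f^-\rangle=1$. Put
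\[
u=\langle e^+,f^+\rangle\langle e^-,f^-\rangle,\qquad v=\langle e^+,f^-\rangle\langle e^-,f^+\rangle .
\]
The Gram matrix of the four vectors has Pfaffian $1-u+v$. Choose square roots of $\lambda,\mu,a,b$, write $\{z\}=z+z^{-1}$, and put
\[
A=\{\sqrt\lambda\sqrt\mu\},\quad B=\{\sqrt\lambda/\sqrt\mu\},\quad A'=\{\sqrt a\sqrt b\},\quad B'=\{\sqrt a/\sqrt b\}.
\]
On $T^\circ$ we have $A^2\ne B^2$ and $A'\ne B'$. Writing $x_1-1$ and $x_2-1$ as sums of rank one operators gives
\[
\tr(x_1x_2)=AB-(A-B)(Av+Bu),\qquad\det(x_1x_2-1)=(A-B)^2(1-u+v)^2 .
\]
The element $(x_1x_2)^{-1}$ lies in the third class if and only if these numbers equal $A'B'$ and $(A'-B')^2$. Then the Pfaffian is non-zero, so the four vectors form a basis. There are two solutions $(u,v)$. One is
\[
u=\frac{(A-A')(A+B')}{A^2-B^2},\qquad v=\frac{(B+A')(B-B')}{A^2-B^2},
\]
and the other is obtained by replacing $(A',B')$ with $(-A',-B')$. Changing the sign of any one of the four square roots exchanges them.

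If $uv=0$, then one of the $e^\pm$ is orthogonal to one of the $f^\pm$, and these two vectors span an invariant isotropic plane. If $uv\neq0$, then a non-zero invariant subspace contains one of the four vectors, and hence all of them. In that case $(u,v)$ determines the Gram matrix up to rescaling the vectors, so it determines one irreducible solution up to conjugacy. This identifies $\widetilde T$, and shows that $\Delta$ is given by $uv=0$ over $T^\circ$.

The DSP fails exactly where $uv$ vanishes on both sheets. The two products have no common factor, so this set has codimension at least two. At $(a,b)=(\lambda,\mu)$ take $(A',B')=(A,B)$; then $uv\ne0$ on the second sheet. At $(a,b)=(-\lambda,-\mu)$ take $(A',B')=(A,-B)$; then $u=0$ on the first sheet and $v=0$ on the second. These last points form a set of codimension two.
\end{proof}

\end{document}
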